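\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\KL}{\mathcal K_\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\pa}{\partial}
\allowdisplaybreaks

\begin{document}

\title{The optimal decay of the initial density for the 3D relativistic Vlasov--Maxwell system with large Maxwell field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wei and Yang constructed global decaying solutions of the relativistic Vlasov--Maxwell system from an arbitrarily large Maxwell field and a small density bounded by $(1+|x|+|v|)^{-q}$, $q>9$. We show that the exact range for their field estimate is $q\ge6$: it holds at the endpoint and fails for every weight that decays more slowly. The charge density decays like $t^{-\min\{3,(q+1)/3\}}$, and this rate is attained. The proof also covers the weights $\jp x^{-a}\jp v^{-b}$ with $a,b>3$. Only the charge in a bounded region of phase space has to be small.
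\end{abstract}

\section{Introduction}

We consider the one-species relativistic Vlasov--Maxwell (RVM) system
\begin{equation}\label{RVM}
\begin{cases}
\pa_tf+\hat v\cdot\nabla_xf+(E+\hat v\times B)\cdot\nabla_vf=0,\\
\pa_tE-\curl B=-4\pi j,\qquad \dv E=4\pi\rho,\\
\pa_tB+\curl E=0,\qquad \dv B=0
\end{cases}
\end{equation}
for $t\ge0$ and $x,v\in\R^3$. Here $\jp v=\sqrt{1+|v|^2}$, $\hat v=v/\jp v$, $\rho=\int f\,dv$ and $j=\int\hat vf\,dv$. Initial data $(E_0,B_0,f_0)$ are \emph{admissible} if they satisfy the two divergence equations. We write
\[
K=(E,B),\qquad |K|=|E|+|B|,\qquad \tau_+=1+t+|x|,\qquad \tau_-=1+\big|t-|x|\big|.
\]

Global weak solutions go back to DiPerna--Lions \cite{DL}, and the continuation theory for classical solutions to Glassey--Strauss \cite{GS86,GS89}. A recent preprint of OpenAI \cite{OAI} proves global smoothness for arbitrary smooth data with compactly supported $f_0$ and finite energy. That theorem does not give decay in time.

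Decay is known in perturbative regimes. Glassey--Strauss \cite{GS87} treated small compactly supported data, and Rein \cite{Rein90} treated perturbations of decaying solutions. Schaeffer \cite{Sch} allowed a rapidly decaying tail in $v$. Bigorgne \cite{Big20} and X.~Wang \cite{XW} removed all support conditions for data that are small in weighted Sobolev norms of high order. In \cite{Big20} the decay required in $v$ is already optimal for such norms.

The closest work to ours is that of Wei--Yang \cite{WY}. They assume $|\nabla^kK_0|\le M(1+|x|)^{-2-k}$ for $k\le2$, with $M$ arbitrary, and
\[
0\le f_0\le\vep_0(1+|x|+|v|)^{-q},\qquad q>9,
\]
with $\vep_0$ small. They obtain $|K|\lesssim M\tau_+^{-1}\tau_-^{-1}$ and $\rho\lesssim\vep_0\tau_+^{-3}$. Later papers describe the asymptotics more finely for data with more regularity or decay; see \cite{Big25} for large fields and \cite{Bre,MPB} for compactly supported densities. To our knowledge the exponent $9$ has not been lowered.

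The aim of this paper is to find the exact threshold. For $\delta\ge0$ put
\[
w_\delta(x,v)=\jp x^{-3}\jp v^{-3}\min\Big\{\frac{\jp x}{\jp v},\frac{\jp v}{\jp x}\Big\}^{\delta}.
\]
The two main examples are $(1+|x|+|v|)^{-6}\le w_3$ and $(\jp x\jp v)^{-3-\delta}\le w_\delta$.

\begin{thm}\label{main}
For $M\ge1$ and $\delta>0$ there is $\vep=\vep(M,\delta)>0$ with the following property. Let $(E_0,B_0,f_0)$ be admissible, with $K_0\in C^1$ and $f_0$ measurable, and suppose that
\begin{gather}
|\nabla^kK_0(x)|\le M\jp x^{-2-k}\quad(k=0,1),\qquad 0\le f_0\le Mw_\delta,\label{H1}\\
\iint_{|x|+|v|\le1/\vep}f_0\,dx\,dv\le\vep.\label{H2}
\end{gather}
Then \eqref{RVM} has a global weak solution satisfying
\begin{align}
|E|+|B|&\le C(\delta)M\,\tau_+^{-1}\tau_-^{-1},\label{Kdec}\\
\rho&\le CA\,\tau_+^{-\min\{3,(q+1)/3\}}&&\text{if } f_0\le A(1+|x|+|v|)^{-q},\quad q\ge6,\label{rho1}\\
\rho&\le CA\,\tau_+^{-\min\{3,(b+1)/2\}}&&\text{if } f_0\le A\jp x^{-a}\jp v^{-b},\quad a,b>3.\label{rho2}
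\end{align}
The constants in \eqref{rho1} and \eqref{rho2} depend only on $M$, $\delta$ and the exponents.

Suppose in addition that $K_0\in C^2$, $f_0\in C^1$, and that for some $\beta>4$
\begin{equation}\label{Reg}
\sup_{|x|\le L,\ v\in\R^3}\big(\jp v^{\beta}f_0+\jp v^{\beta-1}|\nabla_{x,v}f_0|\big)<\infty\qquad\text{for every }L.
\end{equation}
Then the solution is $C^1$, and it is the only $C^1$ solution with these data.
\end{thm}

The second theorem shows that the weight and the rate \eqref{rho1} are optimal, and that \eqref{Reg} cannot be omitted.

\begin{thm}\label{sharp}
Let $\vep>0$. For each statement below there are smooth admissible data with $B_0=0$, $|\nabla^kE_0|\le\vep\jp x^{-2-k}$ for $k\le2$, $f_0\ge0$ and $\iint f_0\le\vep$, for which the statement holds.
\begin{enumerate}
\item[(a)] Let $\omega\ge1$ be any given nondecreasing unbounded function. Then
\[
f_0\le\vep\,\omega(|x|+|v|)\,(1+|x|+|v|)^{-6},
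\]
condition \eqref{Reg} holds, and no global $C^1$ solution has $\tau_+\tau_-|K|$ bounded. The same can be arranged with the bound $f_0\le\vep w_0$ instead.
\item[(b)] Let $q\ge6$ be given. Then $f_0\le\vep(1+|x|+|v|)^{-q}$, Theorem \ref{main} gives a $C^1$ solution, and $\|\rho(t)\|_{L^\infty}\ge c\,t^{-\min\{3,(q+1)/3\}}$ for some $c>0$ and all large $t$.
\item[(c)] $f_0$ has compact support in $x$, $f_0\le\vep e^{-|v|}$, and there is no global $C^1$ solution.
\end{enumerate}
\end{thm}

\begin{Remark}
If $q\ge6$ and $\vep_0$ is small, the bound $f_0\le\vep_0(1+|x|+|v|)^{-q}$ implies \eqref{H2}. So the field estimate of \cite{WY} holds exactly when $q\ge6$, and its density estimate exactly when $q\ge8$. No decay of $\nabla^2K_0$ is needed.
\end{Remark}

\begin{Remark}
Condition \eqref{Reg} is qualitative, and $\vep$ does not depend on it. When $q\ge6$ it asks only that $\nabla f_0$ decay like a power of $\jp v$ below $-3$, locally in $x$. The statement in \cite{WY} lists no condition on $\nabla f_0$. By Theorem \ref{sharp}(c), some such condition must be understood there too for the solution to be $C^1$.
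\end{Remark}

\begin{Remark}
Neither $\sup f_0$ nor the total charge has to be small. For example, one may take $f_0=N^{-6}\phi(x/N,v/N)$ with its Coulomb field, where $\phi\in C_c^\infty(\R^6\setminus\{0\})$ is any nonnegative function and $N$ is large.
\end{Remark}

\begin{Remark}
We do not remove \eqref{H2}. Decay for arbitrary large data appears to be open. Even for the Vlasov--Poisson system, a uniform bound on the velocity support was obtained only recently \cite{ZW}. We also obtain only a weak solution when $f_0$ decays like $\jp v^{-b}$ with $3<b\le4$.
\end{Remark}

The proof uses the iteration of Glassey--Strauss. Given a field $K$, solve the linear Vlasov equation for $f$ with data $f_0$. Let $K^*$ solve Maxwell's equations with the sources of $f$ and data $K_0$. Since $w_\delta$ decreases with $\delta$, we assume $\delta\le1/4$, and we set $\alpha=\delta/1000$. Define
\[
\Gamma K=tE+x\times B,\qquad \|K\|=\sup_{t,x}\big(\tau_+\tau_-|K|+\tau_+^{3/4}\tau_-^{1/4}|\Gamma K|\big).
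\]
The combination $\Gamma K$ decays better near the light cone. This is a form of the null structure exploited in \cite{Big20,Big25}.

We also need a very weak modulus of continuity. Let $1\le T\le T'\le2T$ and $\kappa=T^{-\alpha}$. Two $C^2$ curves $X_1,X_2:[T,T']\to\R^3$ are \emph{close} if
\[
|X_i(s)|\le s-s^{1-\alpha},\quad |\dot X_i|\le1-\kappa,\quad |\ddot X_i|\le\kappa^{-1}T^{-2},\quad |X_1-X_2|+T|\dot X_1-\dot X_2|\le\kappa^{-1}.
\]
Taking the supremum over all $T,T'$ and all close pairs, put
\[
[K]=\sup\,T^{\alpha}\Big|\int_T^{T'}s\big(K(s,X_1(s))-K(s,X_2(s))\big)\,ds\Big|.
\]
We iterate in the set $\KL=\{K\in C^1:\|K\|+[K]\le\Lambda\}$. Here $\Lambda=C_0M+1$, and $C_0=C_0(\delta)$ is the constant of Proposition \ref{data}.

From \cite{WY} we take the dyadic decomposition of $f_0$, the comparison of two characteristics through one point, and the use of interpolation to gain regularity. Three further ingredients give the optimal range.
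\begin{itemize}
\item The bound on $\Gamma K$ makes the drift of a particle from free motion decrease with its momentum. As a result, the velocity averages of $f$ are dominated by those of a free flow, with no logarithmic loss.
\item For a free flow the Glassey--Strauss integrals become integrals on hyperbolic space. They can be estimated with room to spare.
\item The only critical term is therefore the one determined by the data. It is rough, but it has a modulus of continuity after integration in time. This is what $[K]$ measures.
\end{itemize}

Section 2 treats the characteristics, Section 3 the density, and Section 4 the field. Theorem \ref{main} is proved in Section 5 and Theorem \ref{sharp} in Section 6. In Sections 2--4 the data satisfy all the hypotheses of Theorem \ref{main}, including \eqref{Reg}, and $K\in\KL$. Unless stated otherwise, implicit constants depend only on $M$ and $\delta$.

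\section{Bounds on the characteristics}

Let $F=E+\hat v\times B$. The characteristics solve $\dot X=\hat V$, $\dot V=F(s,X,V)$. Put $Y(s)=X(s)-s\hat V(s)$. Then
\begin{equation}\label{Yeq}
\dot Y=-s\ddot X,\qquad \frac d{ds}\frac Xs=-\frac Y{s^2},\qquad \ddot X=\mathbb M(\hat V)K(s,X),
\end{equation}
where $\mathbb M(w)K=\sqrt{1-|w|^2}\,(I-w\otimes w)(E+w\times B)$. The velocity bounds in the first lemma are essentially \cite[Lemma 2.1]{WY}.

\begin{Lem}\label{one}
Let $P=\jp{V(0)}$. For all $t\ge0$,
\[
\jp{V(t)}\sim P,\qquad |V(t)-V(0)|\lesssim\log(2P),\qquad |Y(t)|\lesssim|X(0)|+P^{-1/2}\log(2+t).
\]
\end{Lem}

\begin{proof}
Let $U=\sup_{[0,t]}\jp V$. On $[0,t]$ the function $u(s)=s-|X(s)|$ increases at rate at least $1/(2U^2)$. Hence $\int_0^t(1+|u|)^{-2}ds\le4U^2$. Split the next integral at $s=U^2$ and apply Cauchy--Schwarz to the second part:
\begin{equation}\label{imp}
\int_0^t|K(s,X)|\,ds\le\Lambda\int_0^t\frac{ds}{(1+s)(1+|u|)}\le\Lambda\big(\log(1+U^2)+2\big).
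\end{equation}
Thus $U\le\jp{V(s)}+C\log(2U)$ for all $s\le t$, and so $U\lesssim\jp{V(s)}$. This gives the first two claims.

Since $s\hat V=X-Y$, we have $sF=\Gamma K-Y\times B$. By \eqref{Yeq},
\[
|\dot Y|\lesssim P^{-1}\big(|\Gamma K|+|K||Y|\big).
\]
By \eqref{imp}, $P^{-1}\int_0^t|K|\,ds\lesssim1$. On an interval where $T\le1+s\le2T$, the growth rate of $u$ gives
\[
\int|\Gamma K|\,ds\lesssim T^{-3/4}\int|u|^{-1/4}ds\lesssim T^{-3/4}\int_0^T(\sigma/P^2)^{-1/4}d\sigma\lesssim P^{1/2}.
\]
There are $O(\log(2+t))$ such intervals. Gronwall's inequality completes the proof.
\end{proof}

From now on $R$ and $P$ range over $\{1,2,4,\dots\}$. A characteristic has \emph{type} $(R,P)$ if $R\le\jp{X(0)}<2R$ and $P\le\jp{V(0)}<2P$. Put
\[
T_{R,P}=T_*\exp(RP^{1/2}),
\]
where $T_*=T_*(M,\delta)$ is large. For a characteristic of type $(R,P)$, Lemma \ref{one} gives
\begin{equation}\label{early}
|Y(s)|\lesssim R\qquad(s\le T_{R,P}).
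\end{equation}
For $s\ge T_{R,P}$ it gives, with constants independent of $T_*$,
\begin{equation}\label{late}
R\le\log s,\qquad |Y(s)|\lesssim\log s,\qquad 1-\sup_{[0,\infty)}|\hat V|\gtrsim(\log s)^{-4}.
\end{equation}

\begin{Lem}\label{two}
If two characteristics of type $(R,P)$ satisfy $X_1(t)=X_2(t)$, then $t|\hat V_1(t)-\hat V_2(t)|\lesssim R$.
\end{Lem}

\begin{proof}
The quantity to be bounded is $|Y_1(t)-Y_2(t)|$. By \eqref{early} we may assume $t>T_{R,P}$. Let $T_{R,P}\le s\le t$. Integrating the second identity in \eqref{Yeq} from $s$ to $t$ and using \eqref{late}, we get $|X_1-X_2|(s)\lesssim\log s$. Consequently $s|\hat V_1-\hat V_2|(s)\lesssim\log s$. Also $s-|X_i(s)|\gtrsim s(\log s)^{-4}$ by \eqref{late}, so
\[
|\ddot X_i(s)|\lesssim|K(s,X_i(s))|\lesssim s^{-2}(\log s)^4.
\]
For large $T_*$ the two curves are therefore close on every $[T,T']\subset[T_{R,P},t]$ with $T'\le2T$.

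On such an interval $|\hat V_i(s)-\hat V_1(T)|\lesssim T^{-1}(\log T)^4$. The map $\mathbb M$ is bounded, and its Lipschitz constant on the relevant ball is $O((\log T)^2)$. Hence
\[
(Y_1-Y_2)\Big|_T^{T'}=-\mathbb M(\hat V_1(T))\int_T^{T'}s\big(K(s,X_1)-K(s,X_2)\big)ds+O\big(T^{-1}(\log T)^{10}\big)=O(T^{-\alpha}).
\]
Sum over dyadic intervals and use \eqref{early} at $s=T_{R,P}$.
\end{proof}

\section{Decomposition of the density}

Let $f_{R,P}$ be the part of $f$ carried by characteristics of type $(R,P)$, so that $f=\sum f_{R,P}$. Let $A_{R,P}$ and $Q_{R,P}$ be the supremum and the integral of $f_{R,P}(0)$. By \eqref{H1},
\begin{equation}\label{AQ}
Q_{R,P}\lesssim A_{R,P}R^3P^3\lesssim\min\{R/P,P/R\}^\delta\le1.
\end{equation}
For a large constant $C_1$ define
\[
\Omega_{R,P}(t,x)=\big\{v:\ C_1^{-1}P\le\jp v\le C_1P,\quad |x-t\hat v|\le C_1R\big\}.
\]
The support of $f_{R,P}(t,x,\cdot)$ may drift out of this set. The next proposition shows that the averages we need do not see the drift.

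\begin{Prop}\label{comp}
For every unit vector $n$ and $0\le k\le3/2$,
\[
\int\frac{f_{R,P}(t,x,v)}{(1-n\cdot\hat v)^k}\,dv\lesssim A_{R,P}\int_{\Omega_{R,P}(t,x)}\frac{dv}{(1-n\cdot\hat v)^k}.
\]
\end{Prop}

\begin{proof}
For $t\le T_{R,P}$ the support lies in $\Omega_{R,P}$, by Lemma \ref{one} and \eqref{early}. Let $t>T_{R,P}$ and $W=\{\hat v:f_{R,P}(t,x,v)\ne0\}$. We may assume that $W$ contains a point $w_*$. Let $W'$ be the ball of radius $R/t$ about $x/t$. By \eqref{late}, for $T_*$ large every $w\in W\cup W'$ satisfies
\[
|w-w_*|\le Ct^{-1}\log t\le\tfrac12(1-|w_*|).
\]
So on $W\cup W'$ both $1-|w|$ and $1-n\cdot w$ are comparable to their values at $w_*$. In particular $W'$ corresponds to a subset of $\Omega_{R,P}$, and $dv=\jp v^5d\hat v\sim P^5d\hat v$ on both sets. Finally, Lemma \ref{two} gives $|W|\lesssim(R/t)^3\sim|W'|$.
\end{proof}

\begin{Prop}\label{dens}
We have
\begin{equation}\label{rhoRP}
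\int f_{R,P}\,dv\lesssim A_{R,P}\min\big\{R^2P^3\tau_+^{-2},\ R^3P^5\tau_+^{-3}\big\},
\end{equation}
and $\rho=\int f\,dv$ satisfies \eqref{rho1} and \eqref{rho2}.
\end{Prop}

\begin{proof}
We bound $|\Omega_{R,P}|$. If the set is not empty, then $\tau_+\lesssim t+R$. For $t\le R$ the bound $|\Omega_{R,P}|\lesssim P^3$ suffices. For $t\ge R$, the velocity $\hat v$ lies in a ball of radius $C_1R/t$, so $|\Omega_{R,P}|\lesssim P^5(R/t)^3$. If $P\le2C_1$ this is also $\lesssim P^3(R/t)^2$. If $P>2C_1$, then $v/|v|$ lies in a cap of radius $O(R/t)$, which again gives $P^3(R/t)^2$. This proves \eqref{rhoRP}.

Let $c$ be small. If $RP^2\le c\tau_+$ and $\Omega_{R,P}(t,x)\ne\emptyset$, then $t\sim\tau_+$ and $1-|x|/t\sim P^{-2}$. So for fixed $(t,x)$, the terms with $RP^2\le c\tau_+$ involve only $O(1)$ values of $P$.

For \eqref{rho1} we may assume $q\le8$. With $N=\max\{R,P\}$ we have $A_{R,P}\lesssim AN^{-q}$. For fixed $P$, $\sum_RN^{-q}R^3P^5\lesssim P^{8-q}$. Hence the terms with $N^3\le c\tau_+$ contribute $\lesssim A\tau_+^{-3+(8-q)/3}$. The other terms contribute
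\[
\lesssim A\tau_+^{-2}\sum_{N^3>c\tau_+}N^{5-q}\lesssim A\tau_+^{-2+(5-q)/3}.
\]
Both exponents equal $-(q+1)/3$.

For \eqref{rho2} we may assume $b\le5$. The terms with $RP^2\le c\tau_+$ contribute $\lesssim A\tau_+^{-3+(5-b)/2}$. The other terms contribute
\[
\lesssim A\tau_+^{-2}\sum_RR^{2-a}(\tau_+/R)^{(3-b)/2}\lesssim A\tau_+^{-2+(3-b)/2}.
\]
Both exponents equal $-(b+1)/2$.
\end{proof}

We now fix notation on the backward light cone of $(t,x)$. For $|y-x|\le t$ put
\[
r=|x-y|,\qquad s=t-r,\qquad n=\frac{x-y}r,\qquad \mu=1-n\cdot\hat v=\tfrac12\big(|n-\hat v|^2+\jp v^{-2}\big).
\]
The symbol $\iint$ will mean integration over $|y-x|\le t$ and $v\in\R^3$, with $f$ and $F$ evaluated at $(s,y,v)$. A characteristic with $|X(0)-x|<t$ crosses the cone exactly once. By Liouville's theorem, its initial point $(x_0,v_0)$ and its crossing point $(y,v)$ are related by
\begin{equation}\label{flux}
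dx_0\,dv_0=\mu\,dy\,dv;
\end{equation}
see for instance \cite{Laz}. The following lemma adapts \cite[Lemma 3.3]{WY}.

\begin{Lem}\label{cone}
For $m=1,2$ we have $\displaystyle\iint f_{R,P}\,\frac{dv\,dy}{r^m}\lesssim P^2Q_{R,P}^{1/3}\,\tau_+^{-m}$.
\end{Lem}

\begin{proof}
Let $0<\eta\le1/4$. For $r\le\eta\tau_+$ we have $1+s+|y|\ge\tau_+/2$, so $\int f_{R,P}\,dv\lesssim P^2\tau_+^{-3}$ by \eqref{AQ} and \eqref{rhoRP}. For $r\ge\eta\tau_+$ we use $\iint f_{R,P}\lesssim P^2Q_{R,P}$, which follows from \eqref{flux} and $\mu\gtrsim P^{-2}$. The integral is thus $\lesssim P^2\tau_+^{-m}(\eta^{3-m}+Q_{R,P}\eta^{-m})$. Take $\eta=cQ_{R,P}^{1/3}$.
\end{proof}

\section{Estimates for the Maxwell field}

For a vector $e$ write $e^\sharp=(e,n\times e)$. Set
\[
p=\frac{n-\hat v}{\mu},\qquad p_T=\frac{n-\hat v}{\jp v^2\mu^2},\qquad \pa_n=n\cdot\nabla.
\]
The Glassey--Strauss representation \cite[Theorem 3]{GS86}, in the form used in \cite[Section 4]{WY}, is $K^*=K_D+K_T+K_S$, where
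\begin{equation}\label{rep}
\begin{gathered}
K_T=\iint p_T^\sharp\,f\,\frac{dv\,dy}{r^2},\qquad K_S=\iint(F\cdot\nabla_vp)^\sharp f\,\frac{dv\,dy}r,\\
K_D=\frac1{4\pi t^2}\int_{r=t}K_0\,dS+\frac1t\int_{r=t}h(y,n)\,dS,\\
h=\frac1{4\pi}\big((\curl B_0,-\curl E_0)-\pa_nK_0\big)+\int p^\sharp f_0\,dv.
\end{gathered}
\end{equation}
This formula solves the wave equations for $E^*$ and $B^*$. It is linear in $f$ and contains no derivative of $f$. By truncating $f_0$, it therefore extends from compact velocity support to densities that are locally $O(\jp v^{-\beta})$, $\beta>4$.

We record the elementary properties of the kernels. Let $\Pi=I-n\otimes n$. We have $|n-\hat v|\lesssim\mu^{1/2}$ and $\jp v^{-1}\lesssim\mu^{1/2}$. Moreover $\nabla_v\mu=-\jp v^{-1}(n-\hat v+\mu\hat v)$, and the gradient of $\mu$ in $n\in S^2$ is $\Pi(n-\hat v)$. Hence
\begin{equation}\label{ker}
|p|\lesssim\mu^{-1/2},\qquad |p_T|\lesssim\jp v^{-2}\mu^{-3/2},\qquad |\nabla_vp|\lesssim\jp v^{-1}\mu^{-1}.
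\end{equation}
Each further derivative in $n$ costs a factor $\mu^{-1/2}$, and each derivative in $v$ a factor $\jp v^{-1}\mu^{-1/2}$. The spherical mean of $\mu^{-k}$, in $n$ or in $v/|v|$, is
\begin{equation}\label{mean}
O(1)\ \ (k<1),\qquad O(\log(2\jp v))\ \ (k=1),\qquad O(\jp v^{2k-2})\ \ (k>1).
\end{equation}
Since $n\cdot p=1$, we have $n\cdot(F\cdot\nabla_vp)=0$ and $n\cdot p_T=\jp v^{-2}\mu^{-1}$. Finally, $x=tn+(y-sn)$ gives
\begin{equation}\label{null}
\Gamma e^\sharp=te+x\times(n\times e)=t(n\cdot e)n+(y-sn)\times(n\times e).
\end{equation}

We begin with the part of the field determined by the data.

\begin{Prop}\label{data}
There is $C_0=C_0(\delta)$ such that $\|K_D\|+[K_D]\le C_0M$.
\end{Prop}

\begin{proof}
In this proof the constants depend only on $\delta$. By \eqref{H1}, \eqref{ker} and \eqref{mean},
\begin{equation}\label{hb}
|h|\lesssim M\jp y^{-3},\qquad |\nabla_nh|\lesssim M\jp y^{-3}\log(2\jp y).
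\end{equation}
The identity $\int_{r=t}g(|y|)\,dS=2\pi t|x|^{-1}\int_{|t-|x||}^{t+|x|}\lambda g(\lambda)\,d\lambda$ gives
\begin{equation}\label{sph}
\int_{r=t}\jp y^{-3}dS\lesssim\frac t{\tau_+\tau_-},\qquad \int_{r=t}\jp y^{-2}dS\lesssim\frac{t^2}{\tau_+^2}\log\frac{2\tau_+}{\tau_-}.
\end{equation}
Thus $|K_D|\lesssim M\tau_+^{-1}\tau_-^{-1}$.

To estimate $\Gamma K_D$, write $p=n-\Pi\hat v/\mu$ in $h$ and use $4\pi\rho_0=\dv E_0$. Add the vanishing term $n\dv B_0/(4\pi)$ to the magnetic part of $h$. Tangential derivatives of $K_0$ can be integrated by parts on the sphere. So we may replace $\nabla K_0$ by $n\otimes\pa_nK_0$, at the cost of an error $O(t^{-2}\int_{r=t}|K_0|\,dS)$ in $K_D$. This turns $h$ into $e^\sharp$, where
\[
e=\frac1{4\pi}\big(n\times\pa_nB_0-\Pi\,\pa_nE_0\big)-\int\frac{\Pi\hat v}\mu f_0\,dv.
\]
We have $n\cdot e=0$ and $|e|\lesssim M\jp y^{-3}$. By \eqref{null} with $s=0$, $|\Gamma e^\sharp|\lesssim M\jp y^{-2}$. Hence
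\[
|\Gamma K_D|\lesssim M\Big(\frac1t+\frac{\tau_+}{t^2}\Big)\int_{r=t}\jp y^{-2}dS\lesssim\frac M{\tau_+}\log\frac{2\tau_+}{\tau_-}\lesssim M\tau_+^{-3/4}\tau_-^{-1/4}.
\]

Now let $X_1,X_2$ be close on $[T,T']$. We use a change of variables of the kind introduced by Pallard \cite{Pal}. The function $s\mapsto s-|y-X_i(s)|$ increases at rate at least $\kappa$. So the spheres $|y-X_i(s)|=s$ foliate the region $U_i$ between the first and the last of them. For $y\in U_i$ let $s_i$ be the parameter of the sphere through $y$, and put $n_i=(X_i(s_i)-y)/s_i$. Then $dy=(1-n_i\cdot\dot X_i)\,dS\,ds$, and
\[
\int_T^{T'}sK_D(s,X_i(s))\,ds=\int_{U_i}\Psi_i\,dy,\qquad \Psi_i=\frac{h(y,n_i)+K_0(y)/(4\pi s_i)}{1-n_i\cdot\dot X_i(s_i)}.
\]
On $U_i$ we have $\kappa T\le|y|\le4T$, so $|\Psi_i|\lesssim M\kappa^{-4}T^{-3}$. The symmetric difference of $U_1$ and $U_2$ has volume $O(\kappa^{-1}T^2)$. On $U_1\cap U_2$,
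\[
|s_1-s_2|\le\kappa^{-2},\qquad |n_1-n_2|+|\dot X_1(s_1)-\dot X_2(s_2)|\lesssim\kappa^{-2}T^{-1}.
\]
By \eqref{hb}, $|\Psi_1-\Psi_2|\lesssim M\kappa^{-7}T^{-4}$ there. The two integrals therefore differ by $O(M\kappa^{-7}T^{-1})=O(MT^{-\alpha})$.
\end{proof}

The remaining terms are controlled by two integrals over velocities.

\begin{Lem}\label{hyp}
Let $0<|\xi|<t$ and $\sigma=t-|\xi|$. Define $D\ge0$ by
\[
D^2=(t\jp v-\xi\cdot v)^2-(t^2-|\xi|^2).
\]
Then for $P\ge1$ and $0\le\gamma\le1$,
\[
\int_{\jp v\le P}\frac{dv}D\lesssim\frac{P^2\log(2P)}t,\qquad \int_{\jp v\le P}\frac{dv}{D^2}\lesssim\frac{P^{3-2\gamma}\log(2P)}{t^2}\Big(\frac t\sigma\Big)^\gamma.
\]
\end{Lem}

\begin{proof}
Let $\lambda^2=t^2-|\xi|^2$. Then $D=\lambda\sinh\theta$, where $\theta$ is the hyperbolic distance between the points $(\jp v,v)$ and $(t,\xi)/\lambda$ of the unit hyperboloid. Write $|v|=\sinh\eta$ and $|\xi|=\lambda\sinh\zeta$. If $\phi$ is the angle between $v$ and $\xi$, the law of cosines gives $\sinh\theta\,d\theta=\sinh\eta\sinh\zeta\sin\phi\,d\phi$. Hence the integral of $1/D$ over the directions of $v$ equals
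\[
\frac{4\pi\min\{\eta,\zeta\}}{|v||\xi|}\lesssim\frac{1+\eta}{|v|\,t}.
\]
Here we used $\tanh\zeta=|\xi|/t$. The first bound follows.

In polar coordinates about $(t,\xi)/\lambda$, the hyperbolic volume $dv/\jp v$ is $\sinh^2\theta\,d\theta$ times the measure on $S^2$. The set $\{\jp v\le P\}$ is a ball of radius at most $\log(2P)$, so every ray meets it in length at most $2\log(2P)$. Therefore
\[
\int_{\jp v\le P}D^{-2}dv\le8\pi P\log(2P)\,\lambda^{-2}.
\]
Since $\lambda^2\ge t\sigma$, this gives the case $\gamma=1$. It also gives the case $\gamma=0$ when $\lambda\ge t/(4P)$. If $\lambda<t/(4P)$, then $t\jp v-\xi\cdot v\ge t/(2P)\ge2\lambda$. So $D\gtrsim t/P$, and the case $\gamma=0$ follows from the first bound. The other values of $\gamma$ follow by taking geometric means.
\end{proof}

Let $H=K_T+K_S$, and let $H_{R,P}$ be the contribution of $f_{R,P}$ to $H$.

\begin{Prop}\label{piece}
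We have $\|H_{R,P}\|\lesssim\min\big\{(RP)^{-\delta/2},\ P^3Q_{R,P}^{1/3}\big\}$.
\end{Prop}

\begin{proof}
On the support of $f_{R,P}$ we have $|p_T|+|\nabla_vp|\lesssim P$. On the cone, $1+s+|y|\ge\tau_-(t,x)$. Hence $|F|\le\Lambda/\tau_-(t,x)$, and also $|y-sn||F|\le\Lambda$. The second bound now follows from Lemma \ref{cone} and \eqref{null}.

For the first bound we use only $|F|\le\Lambda/(1+s)$. By Proposition \ref{comp} we may replace $f_{R,P}$ by $A_{R,P}$ times the indicator of $\Omega_{R,P}(s,y)$. Note that the weight $|y-sn|$ in \eqref{null} does not depend on $v$.

For fixed $v$, change variables to $z=y-s\hat v$. Then $dz=\mu\,dy$, and the domain is contained in
\[
Z=\{z:\ |z|\le C_1R,\ |x-z|\le t\}.
\]
Put $\xi=x-z=rn+s\hat v$. With $D$ and $\sigma$ as in Lemma \ref{hyp}, a direct computation gives
\[
D=\jp v\,r\mu,\qquad \sigma\le t-n\cdot\xi=s\mu.
\]
Since $\mu\gtrsim P^{-2}$, it follows that
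\[
\mu^{-1/2}\lesssim P,\qquad \mu^{-1/2}\lesssim P^{1/2}(t/\sigma)^{1/4},\qquad (1+s)\mu\gtrsim\sigma+P^{-2}.
\]
Also $|y-sn|\le C_1R+s\sqrt{2\mu}$. So \eqref{ker} and \eqref{null} give
\[
|H_{R,P}|\lesssim A_{R,P}(I_1+I_2),\qquad |\Gamma H_{R,P}|\lesssim A_{R,P}\big(R(I_1+I_2)+I_3+I_4\big).
\]
Here $I_1,\dots,I_4$ are the integrals over $z\in Z$, $\jp v\le C_1P$ of, respectively,
\[
\frac P{D^2},\qquad \frac1{D(\sigma+P^{-2})},\qquad \frac t{D^2},\qquad \frac{P^{1/2}}D\Big(\frac t\sigma\Big)^{1/4}.
\]

Set $t_R=t+R$, $u_R=|t-|x||+R$ and $\ell=\log(2RP)$. We may assume that $Z$ is not empty. Then $\tau_+\lesssim t_R$ and $\tau_-\le u_R\lesssim t_R$. Each level set of $\sigma$ in $Z$ has area $O(\min\{t,R\}^2)$. Moreover $\sigma$ lies in $[0,t]$ and within $C_1R$ of $t-|x|$. Treating $t\ge R$ and $t\le R$ separately, we find for $\gamma\in\{1/4,3/4\}$
\[
\int_Z\Big(\frac t\sigma\Big)^\gamma dz\lesssim R^3\frac{t^2}{t_R^2}\Big(\frac{t_R}{u_R}\Big)^\gamma,\qquad \int_Z\frac{dz}{\sigma+P^{-2}}\lesssim R^3\frac{t^2}{t_R^2}\,\frac\ell{u_R}.
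\]
Apply Lemma \ref{hyp}, with $\gamma=3/4$ in $I_1$ and $\gamma=1/4$ in $I_3$. This gives
\[
I_1+I_2\lesssim\frac{R^3P^{5/2}\ell^2}{t_Ru_R},\qquad I_3+I_4\lesssim\frac{R^3P^{5/2}\ell}{t_R^{3/4}u_R^{1/4}}.
\]
Since $R\le u_R$, we conclude that $\|H_{R,P}\|\lesssim A_{R,P}R^3P^{5/2}\ell^2$. By \eqref{AQ} and $\delta\le1/4$, this is $\lesssim R^{-\delta}P^{\delta-1/2}\ell^2\lesssim(RP)^{-\delta/2}$.
\end{proof}

In particular, for $N\ge1$,
\begin{equation}\label{tail}
\sum_{RP>N}\|H_{R,P}\|\lesssim N^{-\delta/3}.
\end{equation}

\begin{Prop}\label{holder}
There is $T_1=T_1(M,\delta)$ such that $|H(t,x)-H(t,x')|\lesssim t^{-2-2\alpha}$ whenever $t\ge T_1$, $|x|,|x'|\le t-t^{1-\alpha}$ and $|x-x'|\le t^\alpha$.
\end{Prop}

\begin{proof}
By \eqref{tail}, the pieces with $RP>t^{1/100}$ contribute $O(t^{-\delta/300}t^{\alpha-2})=O(t^{-2-2\alpha})$.

Let $RP\le t^{1/100}$ and $|x|\le t-t^{1-\alpha}$, with $t$ large. Every characteristic of type $(R,P)$ crosses the cone of $(t,x)$. Since $t-s\le|x|+2R+s$, it does so at a time $s\ge t^{1-\alpha}/4$. At that time $s-|X(s)|\ge csP^{-2}-2R\gtrsim sP^{-2}$, so
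\[
|F|\lesssim P^2t^{2\alpha-2}\le t^{-1}.
\]
By Lemma \ref{cone}, the contribution of $f_{R,P}$ to $K_S$ is $O(P^5t^{2\alpha-3})$.

Split $K_T$ with a smooth cutoff $\chi(r/t^{3/4})$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. By \eqref{rhoRP}, the part near $r=0$ is $O(P^3t^{-9/4})$. By \eqref{flux}, the other part equals
\[
\int f_{R,P}(0,x_0,v_0)\,\Phi\,dx_0\,dv_0,\qquad \Phi=\chi(r/t^{3/4})\frac{p_T^\sharp}{\mu r^2},
\]
where $\Phi$ is evaluated at the crossing point. Differentiating $s+|x-X(s)|=t$ gives $\nabla_xs=-n/\mu$. Hence
\[
|\nabla_xr|\lesssim P^2,\qquad |\nabla_xn|+|\nabla_xV(s)|\lesssim P^2/r.
\]
The kernel $p_T^\sharp/\mu$ is $O(P^3)$, and its first derivatives in $n$ and $v$ are $O(P^4)$. So $|\nabla_x\Phi|\lesssim P^6t^{-9/4}$.

These bounds hold along the segment from $x$ to $x'$. Thus $|H_{R,P}(t,x)-H_{R,P}(t,x')|\lesssim P^6t^{\alpha-9/4}$. The sum over $RP\le t^{1/100}$ is $O(t^{7/100+\alpha-9/4})=O(t^{-2-2\alpha})$.
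\end{proof}

\begin{Prop}\label{closed}
If $\vep=\vep(M,\delta)$ is small enough, then $\|K^*\|+[K^*]\le\Lambda$ for every $K\in\KL$.
\end{Prop}

\begin{proof}
Let $N=\vep^{-1/12}$. If $RP\le N$, then $Q_{R,P}\le\vep$ by \eqref{H2}. Proposition \ref{piece} and \eqref{tail} give
\[
\|H\|\lesssim N^{-\delta/3}+N^3\vep^{1/3}\lesssim\vep^{\delta/36}.
\]
For close curves with $T\ge T_1$, Proposition \ref{holder} bounds the quantity in the definition of $[H]$ by $CT^{-\alpha}$. This is at most $1/2$ once $T\ge T_2$, for some $T_2=T_2(M,\delta)$. For $T\le T_2$ the same quantity is at most $4T_2^3\|H\|$. So $\|H\|+[H]\le1$ for small $\vep$. Now use Proposition \ref{data}.
\end{proof}

\section{Proof of the main theorem}

The convergence theorem of \cite{GS89} requires more decay in $v$ than we have, so we prove convergence directly. Assume \eqref{Reg} and fix a cone $\mathcal C=\{t\ge0,\ t+|x|\le L\}$. Backward characteristics starting in $\mathcal C$ stay in $\mathcal C$. In the next lemma, constants may depend on $L$, on the data, and on a bound for the fields on $\mathcal C$.

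\begin{Lem}\label{local}
Let $K\in C^1$, and let $G(t)=\sup_{|x|\le L-t}|\nabla_{t,x}K(t,x)|$. Then $K^*\in C^1$, and the corresponding function $G^*$ satisfies
\begin{equation}\label{Gin}
G^*(t)\le C\Big(1+\int_0^tG\Big).
\end{equation}
Let $K'$ be a second $C^1$ field and $\Delta(t)=\sup_{|x|\le L-t}|K-K'|(t,x)$. Then on $\mathcal C$, with $C$ depending also on $\sup G$,
\begin{equation}\label{Din}
\jp v^{\beta-1}|f-f'|+|K^*-K'^*|\le C\int_0^t\Delta.
\end{equation}
\end{Lem}

\begin{proof}
On $\mathcal C$, momenta change by a bounded amount. So \eqref{Reg} and Gronwall's inequality give
\begin{equation}\label{fb}
f\le C\jp v^{-\beta},\qquad |\nabla_{t,x,v}f|\le C\jp v^{1-\beta}\exp\Big(C\int_0^tG\Big),
\end{equation}
as well as the bound for $f-f'$ in \eqref{Din}. Write \eqref{rep} in the variables $r,n$, with $y=x-rn$. The spherical means of the kernels in \eqref{ker} are bounded, and $\jp v^{1-\beta}$ is integrable. Hence $K^*\in C^1$, and the rest of \eqref{Din} follows.

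For \eqref{Gin} we use the splitting of derivatives from \cite{GS86}. Let $\mathcal S=\pa_t+\hat v\cdot\nabla_x$. For a $C^1$ function $g$ put $\tilde g(y)=g(s,y,v)$ and $g_*=g(t,x,v)$. On the light cone,
\[
\pa_jg=-\frac{n_j}\mu\mathcal Sg+c_j\cdot\nabla_y(\tilde g-g_*),\qquad c_j=e_j+\frac{n_j\hat v}\mu,
\]
where $e_j$ is the $j$th coordinate vector. For a kernel $k(n,v)$ and $m\in\{1,2\}$, integration by parts gives
\begin{equation}\label{ibp}
\begin{split}
\pa_{x_j}\iint\frac{kg}{r^m}={}&-\iint\frac{n_jk}{\mu r^m}\mathcal Sg-\iint\nabla_y\cdot\Big(\frac{c_jk}{r^m}\Big)(\tilde g-g_*)\\
&-\frac1{t^m}\int_{r=t}\int\frac{n_jk}\mu(\tilde g-g_*)\,dv\,dS.
\end{split}
\end{equation}
No term arises at $r=0$, because $\tilde g-g_*=O(r)$. We apply \eqref{ibp} with $(m,k,g)=(2,p_T^\sharp,f)$ and $(1,\pa_{v_i}p^\sharp,F_if)$. We then substitute
\[
\mathcal Sf=-\nabla_v\cdot(Ff),\qquad \mathcal S(F_if)=(\mathcal SF_i)f-F_i\nabla_v\cdot(Ff),
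\]
and integrate by parts in $v$.

Since $\hat v\cdot\nabla_yn=O(\mu^{1/2}/r)$, the derivative $\hat v\cdot\nabla_y$ costs no power of $\mu$. So, apart from powers of $r$, every resulting kernel is $O(\jp v^{-1}\mu^{-2})$. By \eqref{mean} its spherical mean is $O(\jp v)$. As $\beta>4$, all terms are bounded by a constant, with two exceptions. The term containing $\mathcal SF$ is at most $C\int_0^tG$. The term with the singularity $r^{-3}$ is, by \eqref{fb}, at most
\[
C\int\jp v^{1-\beta}\int_0^t\min\Big\{1,\ r\jp ve^{C\int_0^tG}\Big\}\frac{dr}r\,dv\le C\Big(1+\int_0^tG\Big).
\]
Maxwell's equations then bound $\pa_tK^*$.
\end{proof}

\noindent\textbf{Classical solutions.} Let $K^{(0)}=0$ and $K^{(k+1)}=(K^{(k)})^*$. By Proposition \ref{closed} and Lemma \ref{local}, every $K^{(k)}$ lies in $\KL$. By \eqref{Gin}, the gradients are bounded on $\mathcal C$ uniformly in $k$. By \eqref{Din}, the fields and the densities converge uniformly over $\mathcal C$.

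Now consider the terms obtained from \eqref{ibp}. All except the one containing $\mathcal SF$ converge uniformly on $\mathcal C$, by \eqref{fb} and dominated convergence. Therefore the bounded function
\[
\Theta(t)=\limsup_{k,l\to\infty}\ \sup_{\mathcal C\cap\{s\le t\}}\big|\nabla_{t,x}K^{(k)}-\nabla_{t,x}K^{(l)}\big|
\]
satisfies $\Theta(t)\le C\int_0^t\Theta$, and so it vanishes. The limit is a $C^1$ solution with $K\in\KL$. This gives \eqref{Kdec}, and Proposition \ref{dens} gives \eqref{rho1} and \eqref{rho2}. Any $C^1$ solution satisfies $K=K^*$, so uniqueness follows from \eqref{Din}.

\medskip
\noindent\textbf{Weak solutions.} Assume only \eqref{H1} and \eqref{H2}. Mollify $f_0$ in $x$ and $v$ at scale $1/k$, and $K_0$ with the same mollifier in $x$. This preserves admissibility, and it preserves the pointwise hypotheses up to constant factors. Next multiply the density by a smooth cutoff to $|v|\le2L_k\jp x^2$, equal to $1$ for $|v|\le L_k\jp x^2$. The charge density $\tilde\rho$ that is removed is smooth, and
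\[
|\tilde\rho|+|\nabla\tilde\rho|\le C_kL_k^{-\delta}\jp x^{-3-\delta}.
\]
Its Coulomb field therefore satisfies $|\nabla^i\tilde E|\le C_kL_k^{-\delta}\jp x^{-2-i}$ for $i=0,1$. Subtract $\tilde E$ from the electric field, and choose $L_k\ge k$ so that $C_kL_k^{-\delta}\le1/k$.

The new data are smooth and admissible, and they satisfy \eqref{Reg}. They satisfy \eqref{H1} and \eqref{H2} with $CM$ and $2\vep$ in place of $M$ and $\vep$. After decreasing $\vep$, we obtain $C^1$ solutions $(f_k,K_k)$ that obey \eqref{Kdec}--\eqref{rho2} uniformly. Lemma \ref{one} also gives $f_k\lesssim\jp v^{-3-\delta}$.

Pass to weak-$*$ limits in $L^\infty$ along a subsequence. The last bound ensures that $\rho_k$ and $j_k$ converge weakly to the moments of the limit. For the nonlinear term we use the averaging lemma \cite{DL,Rein04}. It states that if $f_k$ and $g_k$ are bounded in $L^2_{\rm loc}$ and $\mathcal Sf_k=\nabla_v\cdot g_k$, then $\int f_k\phi(v)\,dv$ is precompact in $L^2_{\rm loc}$ for each $\phi\in C_c^\infty$. With $g_k=-F_kf_k$, it shows that $F_kf_k\to Ff$ in distributions. The limit is a weak solution with the given data, and it inherits the bounds almost everywhere. Theorem \ref{main} is proved.\qed

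\section{Optimality}

We prove Theorem \ref{sharp}. Fix $\phi\in C_c^\infty((1,4))$ and $\psi\in C_c^\infty((-1,1))$ with values in $[0,1]$, such that $\phi=1$ on $[2,3]$ and $\psi=1$ on $[-\frac12,\frac12]$. Let $c>0$ be small. In each example $\rho_0$ is radial, and we take
\[
B_0=0,\qquad E_0=\frac x{|x|^3}\int_{|y|\le|x|}\rho_0\,dy.
\]
If $\rho_0=\sum_kq_kR_k^{-3}\phi(|x|/R_k)$ with $R_{k+1}\ge4R_k\ge4$, then $|\nabla^iE_0|\lesssim\jp x^{-2-i}\sum_kq_k$ for $i\le2$.

\begin{proof}[Proof of (a)]
We focus particles at the origin, an idea used for another purpose in \cite{BCP}. Let $\eta_k=4^{-k}$. Choose $R_k\ge8^k$ with $R_{k+1}\ge4R_k$ and $\omega(R_k)\ge8^k$. Set
\[
f_0=c\sum_{k\ge1}R_k^{-3}\phi\Big(\frac{|x|}{R_k}\Big)\,g_k(|v|)\,\psi\Big(\eta_k^{-1}\Big|\frac v{|v|}+\frac x{|x|}\Big|\Big).
\]
Here $g_k\in C_c^\infty((R_k,\infty))$ is nonnegative and $\int g_k(\lambda)\lambda^2d\lambda\sim8^k$. For the first assertion take $g_k(\lambda)=8^kR_k^{-3}\phi(\lambda/R_k)$. For the second take any such $g_k$ with $g_k(\lambda)\le\lambda^{-3}$. The $k$th term has charge $\sim c\,8^k\eta_k^2=c\,2^{-k}$. So all the stated bounds on the data hold for small $c$.

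Suppose that a global $C^1$ solution has $|K|\le\Lambda\tau_+^{-1}\tau_-^{-1}$. Let $k$ be large and $t_k=\frac52R_k$. Consider the particles of the $k$th term with $||x_0|-t_k|\le\eta_kR_k$. Their charge is $\gtrsim c\,8^{-k}$. Along their paths $s+|X(s)|\ge|x_0|\ge R_k$, so $|V(s)-v_0|\le3\Lambda$ for $s\le t_k$. Since $|v_0|\ge R_k$, this gives $|\hat V(s)-\hat v_0|\lesssim\Lambda/R_k$. Hence
\[
|X(t_k)|\le C(\eta_kR_k+\Lambda)\le2C\eta_kR_k.
\]
On the sphere of radius $2C\eta_kR_k$ at time $t_k$ we have $|E|\lesssim\Lambda R_k^{-2}$. By Gauss's law the charge inside is $\lesssim\Lambda\eta_k^2=\Lambda16^{-k}$. This contradicts the lower bound $c\,8^{-k}$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $N_k=4^k$ and
\[
f_0=c\sum_{k\ge1}N_k^{-q}\phi\Big(\frac{|x|}{N_k}\Big)\phi\Big(\frac{|v|}{N_k}\Big)\psi\Big(k\Big|\frac v{|v|}-e_1\Big|\Big).
\]
The $k$th term has charge $\sim cN_k^{6-q}k^{-2}$, which is summable. So Theorem \ref{main} applies for small $c$, and $K\in\KL$.

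Let $N_k^3\le t\le N_{k+1}^3$ with $k$ large. By Lemma \ref{one}, at time $t$ the particles of the $k$th term lie in the set
\[
\big||x|-t\big|\lesssim N_k,\qquad \big|x/|x|-e_1\big|\lesssim1/k.
\]
This set has volume $O(t^2N_kk^{-2})$. Thus $\|\rho(t)\|_{L^\infty}\gtrsim cN_k^{5-q}t^{-2}\sim c\,t^{-(q+1)/3}$. The particles of the first term stay in $|x|\le t+16$, so also $\|\rho(t)\|_{L^\infty}\gtrsim t^{-3}$.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\chi\in C_c^\infty((0,\infty))$ take values in $[0,1]$, with $\chi=1$ on $[1,8]$. For an increasing sequence of integers $\lambda_k$, set
\[
f_0=c\,\chi(|x|)\sum_{k\ge1}e^{-4^{k+1}}\phi\Big(\frac{|v|}{4^k}\Big)\Big(1+\frac{v_1}{|v|}\sin(\lambda_k|x|)\Big).
\]
Then $\rho_0$ is a small multiple of $\chi(|x|)$, and the data satisfy the stated bounds. Since $p=n-\Pi\hat v/\mu$, the integral $\int_{S^2}p\,dn$ is a negative multiple of $v$. So for $1\le t\le8$, the electric part of $K_D(t,0)$ equals a smooth function of $t$ minus $t\,g(t)e_1$, where
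\[
g(t)=\sum_kc_k\sin(\lambda_kt).
\]
The coefficients $c_k>0$ are summable and do not depend on the $\lambda_k$. Choose $\lambda_k$ so that $c_k\lambda_k^{1/4}\to\infty$. Then the $2\pi$-periodic function $g$ is not H\"older continuous of order $1/4$ on $[1,8]$.

Suppose that a global $C^1$ solution exists. Then $K=K_D+H$, and $f$ decays exponentially in $v$ on $\{t+|x|\le8\}$. We compare $H(t,0)$ and $H(t+\eta,0)$ for $1\le t<t+\eta\le8$ and $\eta\le1$. Use a smooth cutoff at $r\sim\eta^{1/4}$. The part near $r=0$ is $O(\eta^{1/4})$.

By \eqref{flux}, the other part has the form $\int_{|x_0|<t}f_0\Phi\,dx_0\,dv_0$. The crossing time satisfies $\pa_ts=1/\mu$, and $K$ is $C^1$. So, as in Proposition \ref{holder}, $|\Phi|+|\pa_t\Phi|\le C\jp{v_0}^C\eta^{-3/4}$. The shell $t\le|x_0|<t+\eta$ has volume $O(\eta)$. Hence this part changes by $O(\eta^{1/4})$.

Thus $H(\cdot,0)$ is H\"older continuous of order $1/4$ on $[1,8]$. So is $K(\cdot,0)$, and therefore so is $g$. This is a contradiction.
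\end{proof}

\end{document}
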